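\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{Nonadditive extensions of additive codes over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alderson and G\'acs proved that a linear code that can be extended by one coordinate can be extended linearly, and Alderson conjectured that the same holds for additive codes over $\F_{p^2}$ when $p$ is prime. We disprove this conjecture for every prime $p>10^6$. More generally, the corresponding statement for $\F_q$-linear codes over $\F_{q^m}$ fails for all but finitely many pairs $(q,m)$ with $m\ge2$. The proof turns the question into one about the directions determined by a coloring of $\F_p^4$, which we control by lifting to integer vectors with entries at most $p^{1/3}$. We also show that the Alderson--G\'acs theorem itself breaks down if the new symbol may take $p^{1+o(1)}$ values instead of $p$.
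\end{abstract}

\maketitle

\section{Introduction}

\subsection{Extensions of additive codes}

Let $q$ be a prime power, and let $k$ and $m$ be positive integers. An \emph{$(n,k,d)_{q^m}$-code} is a set of $q^{km}$ words of length $n$ over the alphabet $\F_q^m$ whose minimum Hamming distance is $d$. An \emph{extension} of such a code is an $(n+1,k,d+1)_{q^m}$-code obtained by appending one symbol to each word, and a code that has an extension is \emph{extendable}. A code that is also a vector space over $\F_q$ is called an \emph{additive $(n,k,d)_{q^m/q}$-code}; when $m=1$ these are the usual linear codes. The appended symbol is allowed to be an arbitrary function of the codeword, so there is no evident reason why a structured code should have only structured extensions. Alderson, Bruen, and Silverman~\cite{ABS} studied this question for linear MDS codes, and Alderson and G\'acs~\cite{AG} proved the following theorem for all linear codes.

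\begin{theorem}[Alderson/G\'acs]\label{AG}
Every extendable linear code has a linear extension.
\end{theorem}

Alderson~\cite{Al} recently asked whether every extendable additive code has an additive extension. He found counterexamples with $m=2$ that come from scattered linear sets, and hence require $\F_q$ to have a proper subfield, as well as a counterexample with $m=3$. He conjectured~\cite[Conjecture 8.1]{Al} that the answer is affirmative when $m=2$ and $q$ is prime.

Our main result disproves this conjecture, already for $k=2$.

\begin{theorem}\label{main}
Let $p>10^6$ be a prime, and let $k\ge2$. There exists an extendable additive $(n,k,d)_{p^2/p}$-code that has no additive extension.
\end{theorem}

When $k=2$, the codes we construct have length $O(p^5)$. None of their extensions can be made additive even by permuting the coordinates and relabeling the symbols in each coordinate (see Proposition~\ref{reduce}). The case treated in Theorem~\ref{main} is the most delicate one for our method, and simpler arguments cover almost all other parameters.

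\begin{theorem}\label{others}
Let $q$ be a prime power, and let $k,m\ge2$. There exists an extendable additive $(n,k,d)_{q^m/q}$-code with no additive extension in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $q$ is not prime;
\item $q\ge7$ and $m\ge3$;
\item $m\ge q^2+q-2$.
\end{enumerate}
\end{theorem}

Part~(a) rests on a scattered linear set, just as Alderson's examples do. The two theorems together show that Theorem~\ref{AG} is essentially special to $m=1$.

\begin{cor}\label{cofinite}
For all but finitely many pairs $(q,m)$ with $m\ge2$, and for every $k\ge2$, some extendable additive $(n,k,d)_{q^m/q}$-code has no additive extension.
\end{cor}

We make no claim about the finitely many remaining pairs, and we have not optimized the constant $10^6$. Our codes are far from being MDS, so we also do not settle the question for additive MDS codes.

Next we return to linear codes over $\F_p$ and allow the appended symbol to come from an alphabet of a different size. Fewer than $p$ values can never increase the minimum distance, since the $p$ multiples of a word of minimum weight must receive different symbols. If exactly $p$ values suffice, then so does one linear function, by Theorem~\ref{AG}. With slightly more than $p$ values, however, one symbol can do better than almost any number of linear functions.

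\begin{theorem}\label{linear}
Let $k\ge3$, and let $p$ be a prime with $\log p\ge400k$. There exists a linear code of dimension $k$ over $\F_p$ whose minimum distance can be increased by appending one symbol from an alphabet of size at most
\[
p\exp\big(7\sqrt{k\log p}\big),
\]
but cannot be increased by appending any $k-2$ linear functions of the codeword.
\end{theorem}

The number $k-2$ is best possible. Indeed, the alphabet in Theorem~\ref{linear} has fewer than $p^k$ elements, so two codewords receive the same symbol. Their difference does not have minimum weight, and therefore $k-1$ linear functions whose common kernel is spanned by this difference increase the minimum distance.

\subsection{The directions determined by a coloring}

We will deduce all of these results from statements in finite geometry. By a \emph{direction} in a vector space $V$ over $\F_q$ we mean a one-dimensional subspace $\langle v\rangle$, and by a \emph{coloring} of $V$ we mean any function defined on~$V$.

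\begin{defn}
The set of \emph{directions determined} by a coloring $c$ of $V$ is
\[
\D_c=\{\langle u-v\rangle\colon u,v\in V,\ u\ne v,\ c(u)=c(v)\}.
\]
We say that $c$ \emph{fills} a subspace $W$ of $V$ if every direction in $W$ belongs to $\D_c$.
\end{defn}

A linear map $V\to\F_q^m$ fills its kernel, and so it fills a subspace of codimension at most~$m$. We will see in Section~\ref{reduction} that any coloring with $q^m$ colors that lacks this property produces an extendable additive code with no additive extension. In particular, Theorem~\ref{main} is a consequence of the next theorem.

\begin{theorem}\label{four}
For every prime $p>10^6$, there exists a coloring of $\F_p^4$ with $p^2$ colors that fills no two-dimensional subspace.
\end{theorem}

Over a field that is not prime, one can color by the cosets of a scattered subspace over a subfield, in the sense of Blokhuis and Lavrauw~\cite{BL}. Prime fields have no such subspaces, and by the theorem of R\'edei and Megyesi~\cite{Re} the graph of any non-affine function on $\F_p$ determines at least $\frac{p+3}2$ slopes. It turns out, however, that the number of slopes is irrelevant here. What we need is a function for which each individual slope arises from only a few distinct differences, and we build one from the digits of $x$ in a base close to~$p^{1/3}$.

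Theorem~\ref{linear} comes from a stronger statement, for which we need much larger primes.

\begin{theorem}\label{few}
Let $N\ge2$, and let $p$ be a prime with $\log p\ge400N$. There exists a coloring of $\F_p^N$ with at most $p\exp(7\sqrt{N\log p})$ colors that fills no two-dimensional subspace.
\end{theorem}

For fixed $N$ this is $p^{1+o(1)}$ colors, and the exponent $1$ is optimal because a coloring with fewer than $p$ colors determines every direction. The colors in Theorem~\ref{few} record the leading digits of random linear forms. Partitions of $\F_p$ into arithmetic progressions were used earlier in place of subfield-linear maps by Con and Tamo~\cite{CT}, in their work on repairing Reed--Solomon codes over prime fields.

\section{Reduction to functions of one variable}\label{reduction}

In this section we pass first from codes to colorings, and then from colorings to functions $f\colon\F_q\to\F_q$. Along the way we deduce Theorem~\ref{linear} from Theorem~\ref{few}, and we prove parts~(a) and~(c) of Theorem~\ref{others}.

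We begin by showing that the words of minimum weight can be prescribed at will. The construction is a form of the familiar projective dual of a code (compare~\cite{BE}).

\begin{lemma}\label{prescribe}
Let $V=\F_q^{km}$ with $k\ge2$ and $m\ge1$, and let $S$ be a nonempty set of directions in $V$. There exist an additive $(n,k,d)_{q^m/q}$-code $C$ and a linear bijection $\gamma\colon V\to C$ such that, for nonzero $v\in V$, the word $\gamma(v)$ has weight $d$ if and only if $\langle v\rangle\in S$. Moreover, the kernels of the coordinates of $\gamma$ are exactly the subspaces of codimension $m$ in $V$, possibly with repetitions.
\end{lemma}

\begin{proof}
Form a list $K_1,\dots,K_n$ as follows. First write down every subspace of codimension $m$ once. Then, for each direction in $S$, add every subspace of codimension $m$ that contains it. For each $i$ choose a linear map $\gamma_i\colon V\to\F_q^m$ with kernel $K_i$, and set $\gamma=(\gamma_1,\dots,\gamma_n)$. The $K_i$ have trivial intersection, so $\gamma$ is injective; let $C$ be its image.

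Let $\rho$ be the number of subspaces of codimension $m$ containing a given direction, and let $\lambda$ be the number containing two given distinct directions. Neither number depends on the directions chosen, and $\rho>\lambda$ because $1\le m<km$. For $v\ne0$, the number of zero coordinates of $\gamma(v)$ is
\[
\#\{i\colon v\in K_i\}=
\begin{cases}
\rho+\lambda|S|+(\rho-\lambda), & \text{if }\langle v\rangle\in S,\\
\rho+\lambda|S|, & \text{otherwise.}
\end{cases}
\]
Since $S$ is nonempty, the weight of $\gamma(v)$ is minimal precisely in the first case.
\end{proof}

When $k=m=2$, the length of this code is $(q^2+1+|S|)(q^2+q+1)=O(q^5)$. Recall that two codes are \emph{equivalent} if one is obtained from the other by permuting the coordinates and permuting the symbols in each coordinate.

\begin{prop}\label{reduce}
Let $m<N\le km$. Suppose that some coloring $c$ of $\F_q^N$ with at most $q^m$ colors fills no subspace of dimension $N-m$. Then there exists an extendable additive $(n,k,d)_{q^m/q}$-code with no additive extension. In fact, none of its extensions is equivalent to an additive code.
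\end{prop}

\begin{proof}
Let $V=\F_q^{km}$, and let $\pi\colon V\to\F_q^N$ be a linear surjection. If $c\circ\pi$ filled a subspace $W$ of codimension $m$, then $c$ would fill $\pi(W)$, whose dimension is at least $N-m$. Replacing $c$ by $c\circ\pi$ and renaming the colors, we may therefore assume that $c\colon V\to\F_q^m$ fills no subspace of codimension $m$.

Let $S$ be the complement of $\D_c$. Every subspace of codimension at most $m$ contains a direction in $S$, and in particular $S$ is nonempty. Take $C$ and $\gamma$ from Lemma~\ref{prescribe}. If $\gamma(u)$ and $\gamma(v)$ are at distance $d$, then $\langle u-v\rangle\notin\D_c$ and so $c(u)\ne c(v)$. Hence
\[
\{(\gamma(v),c(v))\colon v\in V\}
\]
is an extension of $C$. On the other hand, an additive extension would have the form $\{(\gamma(v),\ell(v))\colon v\in V\}$ for a linear map $\ell\colon V\to\F_q^m$. The kernel of $\ell$ contains a direction in $S$, which gives a word of weight $d$ in the extension, a contradiction.

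Finally, suppose that some extension of $C$ is equivalent to an additive code $C'$. We may assume that the equivalence does not permute the coordinates. Each coordinate partitions a code according to the symbol in that position, and the equivalence respects these partitions. By the last assertion of Lemma~\ref{prescribe}, the first $n$ coordinates of $C'$ have kernels of codimension $m$, and the number of distinct kernels equals the number of subspaces of codimension $m$ in $V$. As $\dim C'=\dim V$, every subspace of codimension $m$ in $C'$ occurs. The last coordinate of $C'$ vanishes on one of these subspaces, so it is a function of the $i$th coordinate for some $i\le n$. It follows that any two words of $C$ at distance $d$ differ in their $i$th coordinates. Repeating that coordinate then gives an additive extension of $C$, which we have ruled out.
\end{proof}

The same reasoning applies to linear codes.

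\begin{proof}[Proof of Theorem~\ref{linear}, assuming Theorem~\ref{few}]
Let $c$ be the coloring of $\F_p^k$ given by Theorem~\ref{few}, and apply Lemma~\ref{prescribe} with $m=1$ and with $S$ the complement of $\D_c$. As above, appending $c(v)$ to $\gamma(v)$ increases the minimum distance. Any $k-2$ linear functions vanish on a common two-dimensional subspace. This subspace contains a direction in $S$, so some word of minimum weight keeps its weight when these functions are appended.
\end{proof}

Our colorings will have color classes that are translates of a Cartesian power of the graph of a function. The relevant property of the function is the following.

\begin{defn}\label{thin}
For $f\colon\F_q\to\F_q$ and $s\in\F_q$, let
\[
R_s=\{x-y\colon x,y\in\F_q,\ f(x)-f(y)=s(x-y)\}.
\]
We say that $f$ is \emph{$m$-thin} if, for all $s_1,\dots,s_m\in\F_q$, some direction in $\F_q^m$ contains no nonzero element of $R_{s_1}\times\dots\times R_{s_m}$.
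\end{defn}

Each $R_s$ contains $0$ and satisfies $R_s=-R_s$. An $m$-thin function is also $(m+1)$-thin, as we see by adding a zero coordinate to the missing direction.

\begin{lemma}\label{product}
If $f$ is $m$-thin, then the coloring $c\colon(\F_q^2)^m\to\F_q^m$ defined by
\begin{equation}\label{coloring}
c\big((x_1,y_1),\dots,(x_m,y_m)\big)=\big(y_1-f(x_1),\dots,y_m-f(x_m)\big)
\end{equation}
fills no subspace of dimension $m$.
\end{lemma}

\begin{proof}
If $c(u)=c(v)$, then each of the $m$ blocks of $u-v$ has the form $(x-x',f(x)-f(x'))$. In particular, no block is a nonzero multiple of $(0,1)$.

Suppose that $c$ fills a subspace $W$ of dimension $m$. The projection of $W$ to the $i$th block is a subspace of $\F_q^2$ that does not contain $(0,1)$, so it lies in $\langle(1,s_i)\rangle$ for some $s_i\in\F_q$. Comparing dimensions gives
\[
W=\big\{\big((t_1,s_1t_1),\dots,(t_m,s_mt_m)\big)\colon(t_1,\dots,t_m)\in\F_q^m\big\}.
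\]
If such a vector is the difference of two points of the same color, then $t_i\in R_{s_i}$ for every $i$. Since $c$ fills $W$, every direction in $\F_q^m$ contains a nonzero element of $R_{s_1}\times\dots\times R_{s_m}$, contrary to the hypothesis.
\end{proof}

By Lemma~\ref{product} and Proposition~\ref{reduce} with $N=2m$, a single $m$-thin function on $\F_q$ yields the desired codes for every $k\ge2$. We can now dispose of two cases of Theorem~\ref{others}.

\begin{proof}[Proof of Theorem~\ref{others}\,{\rm(a)} and {\rm(c)}]
For part~(a), let $p<q$ be the characteristic of $\F_q$, and take $f(x)=x^p$. Then $R_s=\{h\colon h^p=sh\}$ is a vector space of dimension at most~$1$ over $\F_p$. The nonzero elements of $R_{s_1}\times R_{s_2}$ therefore lie in at most $p+1$ of the $q+1$ directions in $\F_q^2$, and so $f$ is $2$-thin.

For part~(c), let $N_0=q^2+q+1$. The Hamming code in $\F_q^{N_0}$ has dimension $N_0-3$, and every vector is within distance $1$ of exactly one of its words. Put $N=m+3$, so that $N_0\le N\le2m$. Color a vector in $\F_q^N$ by the Hamming codeword nearest to its first $N_0$ coordinates, together with the values of its other $N-N_0$ coordinates. This uses $q^m$ colors, and two vectors of the same color differ in at most two coordinates. Every three-dimensional subspace projects onto some three coordinates, so it contains a vector of weight at least $3$ and is not filled. Proposition~\ref{reduce} completes the proof.
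\end{proof}

It remains to construct thin functions on prime fields, which we do in Section~\ref{digits}, and to prove Theorem~\ref{few}, which we do in Section~\ref{random}. Specifically, Theorem~\ref{others}(b) follows from part~(a) and Proposition~\ref{twodigits}, while Theorems~\ref{main} and~\ref{four} follow from Proposition~\ref{threedigits}.

\section{Digit constructions}\label{digits}

Throughout this section $p$ is a prime, and we identify $\F_p$ with $\{0,1,\dots,p-1\}$. We take $f(x)$ to be a linear combination of the digits of $x$ in a suitable base. For a pair $x,y$ with slope $s$, the vector of digit differences is then a short vector in a lattice of index $p$, and we bound $|R_s|$ by counting such vectors.

We first use two digits. The determinant argument in the next proof, which shows that two directions in a small box can coincide modulo $p$ only by way of an equation $ad+bc=p$, is taken from Martin, White, and Yip~\cite[Lemmas 2.2 and 2.4]{MWY}.

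\begin{prop}\label{twodigits}
For every prime $p\ge7$, there exists a $3$-thin function on $\F_p$.
\end{prop}

\begin{proof}
Let $B=\lfloor\sqrt p\rfloor\ge2$ and $b=B+1$. Write $x=x_0+bx_1$ with $0\le x_0,x_1\le B$, and set $f(x)=x_1$. For $s\in\F_p$, every element of $R_s$ is congruent to $e_0+be_1$ for some vector in
\[
E_s=\{(e_0,e_1)\in\Z^2\cap[-B,B]^2\colon e_1\equiv s(e_0+be_1)\pmod p\}.
\]
The congruence here is nontrivial, so the determinant of any two vectors in $E_s$ is divisible by $p$. Two vectors in the same closed quadrant have determinant at most $B^2<p$ in absolute value, and hence are parallel. Since $E_s=-E_s$, it follows that $E_s$ lies on at most two lines through the origin. If one line suffices, then $E_s=\{je\colon|j|\le J\}$ for some $e\in\Z^2$ and some $J\le B$. If not, then any two nonparallel vectors in $E_s$ have determinant exactly $\pm p$, because $2B^2<2p$; thus each of the two lines contains just one pair $\pm e$ of nonzero vectors of~$E_s$.

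Let $G=\F_p^*/\{\pm1\}$. We have shown that the image of $R_s\setminus\{0\}$ in $G$ has at most $B$ elements, and that if it has exactly $B$ elements and $B>2$, then it is a dilate of the image of $\{1,\dots,B\}$. Let $A_1,A_2,A_3$ be these images for three slopes $s_1,s_2,s_3$. Then
\begin{equation}\label{average}
\sum_{t\in G}|A_1\cap tA_2|=|A_1||A_2|\le B^2\le p-1=2|G|.
\end{equation}
Suppose that every term on the left is at least $2$. Then every term equals $2$, and equality holds throughout~\eqref{average}. This forces $|A_1|=|A_2|=B$ and $p=B^2+1$, whence $B>2$. But then $A_1$ is a dilate of $A_2$ and some term equals $B$, a contradiction.

Consequently $|A_1\cap t_2A_2|\le1$ for some $t_2\in\F_p^*$. Since $|A_3|\le B<|G|$ for $p\ge7$, we can choose $t_3\in\F_p^*$ with $A_1\cap t_2A_2\cap t_3A_3=\emptyset$. No nonzero multiple of $(1,t_2^{-1},t_3^{-1})$ then lies in $R_{s_1}\times R_{s_2}\times R_{s_3}$.
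\end{proof}

This function is not $2$-thin: the set $R_0$ contains all integers in $[-B,B]$, so by Thue's lemma $R_0\times R_0$ has a nonzero element in every direction. For Theorem~\ref{main} we therefore use three digits. The extra digit provides a free parameter, which we choose so that no lattice attached to a slope contains a dense plane. We will count lattice points with a classical inequality of Blichfeldt~\cite{Bl}.

\begin{lemma}[Blichfeldt]\label{blichfeldt}
Let $\Lambda\subset\R^j$ be a lattice of full rank, and let $K\subset\R^j$ be a convex body. If $K\cap\Lambda$ is not contained in an affine hyperplane, then
\[
|K\cap\Lambda|\le\frac{j!\operatorname{vol}(K)}{\det\Lambda}+j.
\]
\end{lemma}

For the rest of this section we assume that $p>10^6$, and we set
\[
P=p^{1/3}>100,\qquad B=\lfloor P\rfloor,\qquad b=B+1.
\]
For $s,\beta\in\F_p$, define the nonzero vector
\begin{equation}\label{phi}
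\phi_{s,\beta}=(0,1,\beta)-s(1,b,b^2)\in\F_p^3.
\end{equation}

\begin{lemma}\label{beta}
There exists $\beta\in\F_p$ with the following property: if a nonzero vector $z\in\Z^3$ is congruent modulo $p$ to a scalar multiple of $\phi_{s,\beta}$ for some $s\in\F_p$, then $\|z\|_\infty>0.62P$.
\end{lemma}

\begin{proof}
In the basis $(1,b,b^2)$, $(0,1,0)$, $(0,0,1)$ of $\F_p^3$, the vector $\phi_{s,\beta}$ has coordinates $(-s,1,\beta)$. Distinct pairs $(s,\beta)$ thus give distinct directions. A nonzero integer vector $z$ with $\|z\|_\infty\le0.62P$ is nonzero modulo $p$, so the pair $\pm z$ excludes at most one value of~$\beta$. The number of such pairs is less than
\[
\tfrac12(1.24P+1)^3<\tfrac12(1.25P)^3<p,
\]
and so some value of $\beta$ is not excluded.
\end{proof}

Fix such a $\beta$. Since $b^3>p$, each $x\in\F_p$ can be written uniquely as $x=x_0+bx_1+b^2x_2$, as an equation between integers, with $0\le x_0,x_1,x_2\le B$. We define
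\begin{equation}\label{f}
f(x)=x_1+\beta x_2\in\F_p.
\end{equation}

\begin{lemma}\label{steps}
The function~\eqref{f} satisfies $|R_s|<13p^{1/3}$ for every $s\in\F_p$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_{s,\beta}$, and consider the lattice
\[
\Lambda=\{e\in\Z^3\colon\phi\cdot e\equiv0\pmod p\}
\]
of determinant $p$. Let $E=\Lambda\cap[-B,B]^3$. If $f(x)-f(y)=s(x-y)$, then by equation~\eqref{phi} the vector $e=(x_0-y_0,x_1-y_1,x_2-y_2)$ belongs to $E$. This vector determines $x-y$, so $|R_s|\le|E|$. We distinguish cases according to the dimension of the real span of $E$.

If the dimension is at most $1$, then $|E|\le2B+1<13P$. If the dimension is $3$, then Lemma~\ref{blichfeldt} gives $|E|\le48B^3/p+3<51<13P$.

Suppose finally that $E$ spans a plane $\Pi$. Let $e,e'$ be a basis of the lattice $\Lambda\cap\Pi$, and let $z=e\times e'$, a nonzero integer vector. Since
\[
\phi\times z=(\phi\cdot e')e-(\phi\cdot e)e'\equiv0\pmod p,
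\]
the vector $z$ is congruent to a scalar multiple of $\phi$. By Lemma~\ref{beta}, some coordinate of $z$ satisfies $|z_i|>0.62P$. Deleting the $i$th coordinate maps $\Lambda\cap\Pi$ bijectively onto a lattice in $\R^2$ of determinant $|z_i|$. It takes $E$ to a subset of $[-B,B]^2$ that contains the origin and spans $\R^2$. Lemma~\ref{blichfeldt} now yields
\[
|E|\le\frac{8B^2}{|z_i|}+2<\frac{8P}{0.62}+2<13P,
\]
where the last inequality uses $P>100$.
\end{proof}

The following proposition finishes the proofs of Theorems~\ref{main} and~\ref{four}.

\begin{prop}\label{threedigits}
For every prime $p>10^6$, the function~\eqref{f} is $2$-thin.
\end{prop}

\begin{proof}
Let $s_1,s_2\in\F_p$. The nonzero elements of $R_{s_1}\times R_{s_2}$ occur in pairs $\pm v$, and the two members of a pair lie in the same direction. By Lemma~\ref{steps}, the number of directions containing such an element is less than $\frac12(13P)^2<P^3=p$. There are $p+1$ directions in~$\F_p^2$, so at least one is missed.
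\end{proof}

\section{Random construction}\label{random}

In this last section we prove Theorem~\ref{few}. We color $x\in\F_p^N$ by the approximate positions of $r$ linear forms $\ell_1(x),\dots,\ell_r(x)$. A two-dimensional subspace can contain many differences of points with the same color only if the forms satisfy many relations with small coefficients on that subspace, and for random forms this does not happen.

We first fix the parameters. Let $N\ge2$ and $\log p\ge400N$, and put
\[
\sigma=\sqrt{(\log p)/N}\ge20,\qquad A=\lceil e^\sigma\rceil.
\]
Note that $\log A\le1.01\sigma$, so that $A<p$. Let $r$ be the least positive integer for which
\begin{equation}\label{r}
(2A/5)^r\ge pA^{4N}.
\end{equation}

\begin{lemma}\label{size}
We have $(2A)^r\le p\exp(7\sqrt{N\log p})\le p^{3/2}$.
\end{lemma}

\begin{proof}
Since $\sigma\ge20$, we have $\log(2A/5)\ge0.95\sigma$ and $\log(pA^{4N})\le N\sigma^2+4.04N\sigma\le1.202N\sigma^2$. Therefore $r\le1+1.27N\sigma\le1.3N\sigma$, using $N\sigma\ge40$. The minimality of $r$ gives $(2A)^r\le5^rpA^{4N+1}$, and
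\[
r\log5+(4N+1)\log A\le2.1N\sigma+4.6N\sigma<7N\sigma.
\]
Both inequalities follow, because $7N\sigma=7\sqrt{N\log p}=(7/\sigma)\log p<\frac12\log p$.
\end{proof}

The next lemma is proved by the union bound that is standard in the construction of subspace-evasive sets (see for example~\cite{PR}).

\begin{lemma}\label{forms}
There exist linear forms $\ell_1,\dots,\ell_r$ on $\F_p^N$ such that, for every two-dimensional subspace $W$, at most $A^{r+4N}$ pairs $a,a'\in\{0,\dots,A-1\}^r$ have the property that $\sum_{i=1}^r(a_i-a_i')\ell_i$ vanishes on $W$.
\end{lemma}

\begin{proof}
Choose the forms independently and uniformly at random. Call $z\in\Z^r$ a \emph{relation on $W$} if $\|z\|_\infty<A$ and $\sum_iz_i\ell_i$ vanishes on $W$. Fix $W$, and fix $4N$ integer vectors $z$ with $\|z\|_\infty<A$ that are linearly independent modulo $p$. The restrictions to $W$ of the corresponding forms $\sum_iz_i\ell_i$ are independent and uniformly distributed, so all $4N$ vectors are relations on $W$ with probability $p^{-8N}$. There are fewer than $p^{2N}$ choices for $W$, and by Lemma~\ref{size} there are at most $(2A)^{4Nr}\le p^{6N}$ choices for the vectors. We can thus choose the forms so that, for every $W$, the relations on $W$ span a subspace $Z_W\subset\F_p^r$ of dimension less than $4N$.

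An element of $Z_W$ is determined by its entries in some fixed set of $\dim Z_W$ positions. As $A<p$, it follows that for each $a'$ there are at most $A^{4N}$ vectors $a$ for which $a-a'$ reduces to an element of $Z_W$. Summing over the $A^r$ choices of $a'$ proves the lemma.
\end{proof}

Below, $\{\theta\}$ is the fractional part of $\theta$ and $\|\theta\|$ is its distance to the nearest integer. We detect small values of $\|\theta\|$ with the normalized Fej\'er kernel
\[
K(\theta)=\bigg|\frac1A\sum_{a=0}^{A-1}e^{2\pi ia\theta}\bigg|^2=\bigg(\frac{\sin\pi A\theta}{A\sin\pi\theta}\bigg)^2.
\]
It is nonnegative, and the inequalities $2t/\pi\le\sin t\le t$ for $0\le t\le\pi/2$ show that
\begin{equation}\label{fejer}
K(\theta)\ge\frac4{\pi^2}>\frac25\quad\text{whenever }\|\theta\|\le\frac1{2A}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{few}]
Take the forms from Lemma~\ref{forms}, and define
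\[
c(x)=\Big(\big\lfloor2A\{\ell_1(x)/p\}\big\rfloor,\dots,\big\lfloor2A\{\ell_r(x)/p\}\big\rfloor\Big).
\]
This coloring uses at most $(2A)^r$ colors, which is within the required bound by Lemma~\ref{size}. The difference of any two points with the same color belongs to the set
\[
\mathcal B=\Big\{v\in\F_p^N\colon\|\ell_i(v)/p\|\le\frac1{2A}\text{ for }1\le i\le r\Big\}.
\]

Let $W$ be any two-dimensional subspace. Using equation~\eqref{fejer}, and then expanding each kernel and applying orthogonality of characters on $W$, we obtain
\begin{align*}
|W\cap\mathcal B|&\le\Big(\frac52\Big)^r\sum_{v\in W}\prod_{i=1}^rK\Big(\frac{\ell_i(v)}p\Big)\\
&=\Big(\frac52\Big)^r\frac{p^2}{A^{2r}}\,\#\bigg\{a,a'\in\{0,\dots,A-1\}^r\colon\sum_{i=1}^r(a_i-a_i')\ell_i\text{ vanishes on }W\bigg\}.
\end{align*}
By Lemma~\ref{forms} and equation~\eqref{r}, the right-hand side is at most $p^2A^{4N}(2A/5)^{-r}\le p$. Each direction of $W$ that lies in $\D_c$ contains a nonzero element of $W\cap\mathcal B$, and $W$ has $p+1$ directions. Hence $c$ does not fill $W$.
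\end{proof}

\begin{thebibliography}{99}

\bibitem{Al}
T.~L. Alderson, \emph{On the maximality of additive codes}, preprint, arXiv:2607.22297 (2026).

\bibitem{ABS}
T.~L. Alderson, A.~A. Bruen, and R.~Silverman, \emph{Maximum distance separable codes and arcs in projective spaces}, J. Combin. Theory Ser. A \textbf{114} (2007), 1101--1117.

\bibitem{AG}
T.~L. Alderson and A.~G\'acs, \emph{On the maximality of linear codes}, Des. Codes Cryptogr. \textbf{53} (2009), 59--68.

\bibitem{Bl}
H.~F. Blichfeldt, \emph{Notes on geometry of numbers}, in: The October meeting of the San Francisco Section, Bull. Amer. Math. Soc. \textbf{27} (1921).

\bibitem{BL}
A.~Blokhuis and M.~Lavrauw, \emph{Scattered spaces with respect to a spread in $\mathrm{PG}(n,q)$}, Geom. Dedicata \textbf{81} (2000), 231--243.

\bibitem{BE}
A.~E. Brouwer and M.~van Eupen, \emph{The correspondence between projective codes and $2$-weight codes}, Des. Codes Cryptogr. \textbf{11} (1997), 261--266.

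\bibitem{CT}
R.~Con and I.~Tamo, \emph{Nonlinear repair of Reed--Solomon codes}, IEEE Trans. Inform. Theory \textbf{68} (2022), 5165--5177.

\bibitem{MWY}
G.~Martin, E.~P. White, and C.~H. Yip, \emph{Asymptotics for the number of directions determined by $[n]\times[n]$ in $\F_p^2$}, arXiv:2107.01311 (2021).

\bibitem{PR}
P.~Pudl\'ak and V.~R\"odl, \emph{Pseudorandom sets and explicit constructions of Ramsey graphs}, in: Complexity of computations and proofs, Quad. Mat. \textbf{13} (2004), 327--346.

\bibitem{Re}
L.~R\'edei, \emph{Lacunary polynomials over finite fields}, North-Holland, Amsterdam, 1973.

\end{thebibliography}

\end{document}
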